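\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,url}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\def\R{\mathbb{R}}
\def\ol{\overline}
\def\pl{\partial}
\def\ep{\varepsilon}
\def\gO{\Omega}
\def\gl{\lambda}
\def\gd{\delta}
\def\gam{\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cone}{cone}

\title[Capillary level set flow in a polyhedron]{Level set flow with prescribed contact angles in a three-dimensional polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

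\begin{abstract}
We study the level set equation of mean curvature flow in a bounded polyhedron of $\R^3$, with a contact angle prescribed on each face. We prove a comparison theorem for viscosity solutions, and the existence of a unique continuous solution, under the Concus--Finn condition on the edges and Emmer's condition at the vertices. Any number of faces may meet at a vertex. For a constant contact angle $\gam$ the result is sharp: the problem is well posed if and only if the polyhedron is convex and the normals at each vertex lie in an open spherical cap of radius $\min\{\gam,\pi-\gam\}$. The test function on which the usual proofs of comparison at corners are based need not exist at a vertex. It is replaced there by a blow-up argument and an intersection theorem for stationary sets in a cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the boundary value problem
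\begin{equation}\label{P}
\left\{\begin{aligned}
&u_t=\tr_{Du}D^2u &&\text{in }\gO\times(0,T),\\
&n_i\cdot Du=\cos\gam_i\,|Du| &&\text{on }F_i\times(0,T),\quad i=1,\dots,m,
\end{aligned}\right.
\end{equation}
where $\tr_pX=\tr X-|p|^{-2}Xp\cdot p$. Here $\gO\subset\R^3$ is a polyhedron, that is, a bounded Lipschitz domain whose boundary consists of closed planar polygons $F_1,\dots,F_m$, adjacent ones not being coplanar. The vector $n_i$ is the outer unit normal of $F_i$, and $\gam_i\in(0,\pi)$ is a constant. Problem \eqref{P} says that the boundary of each set $\{u\ge c\}$ moves by mean curvature, and that this set meets the wall $F_i$ at the angle $\gam_i$.

Let $\omega_{ij}\neq\pi$ denote the interior dihedral angle along an edge shared by $F_i$ and $F_j$, and put $I(x)=\{i: x\in F_i\}$. Our hypotheses are the following.
\begin{equation}\tag{A1}\label{A1}
\omega_{ij}+|\gam_i-\gam_j|<\pi\quad\text{along every edge.}
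\end{equation}
\begin{equation}\tag{A2}\label{A2}
\left\{\ \begin{minipage}{0.75\textwidth}
For every vertex $v$ there is a unit vector $\xi$ such that $n_i\cdot\xi>|\cos\gam_i|$ for all $i\in I(v)$.
\end{minipage}\right.
\end{equation}
Condition \eqref{A1} forces $\gO$ to be convex, and for a constant angle it says nothing more. For a constant angle $\gam$, \eqref{A2} says that $\pl\gO$ is locally a graph whose Lipschitz constant $L$ satisfies $|\cos\gam|\sqrt{1+L^2}<1$, which is the condition of Emmer \cite{E} for the static capillary problem. Together, \eqref{A1} and \eqref{A2} place the two contact angles at each edge in the open rectangle of Concus and Finn \cite{CF1,CF2}. Static capillary graphs over domains with corners have been studied under such conditions in \cite{Si,K,Lb}, among many other works.

The level set flow in the whole space goes back to \cite{CGG,ES}. Giga and Sato \cite{GS} proved comparison for the right angle condition in smooth domains; see \cite{BH} for recent work on that case. For other angles, comparison is due to Barles \cite{B} and Ishii and Sato \cite{IS}. Their theorems apply to the capillary condition in domains of class $C^{2,1}$, and they underlie the recent convergence results \cite{EG,EJ} for minimizing movements in smooth containers. In domains with corners, Dupuis and Ishii \cite{DI} treated linear oblique conditions, and work of Da Lio and Sato on linear conditions for singular equations is reported in \cite{S1}. A note of Sato \cite{S2}, known to us only through its abstract, extends to some nonlinear conditions a result obtained with a modified notion of solution. For equations without singularity, nonlinear Neumann conditions arising in queueing control are treated in \cite{BISW} on an orthant, and by Ishii and Kumagai \cite{IK} on a quadrant. To our knowledge, the corners and contact angles for which the capillary level set flow is well posed have not been determined.

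We prove that \eqref{A1} and \eqref{A2} imply the comparison principle for \eqref{P}, with the standard notion of viscosity solution (Theorem \ref{comp}), and the unique solvability for all continuous initial data (Corollary \ref{exist}). For a constant contact angle the two conditions are also necessary (Corollary \ref{iff}). In a cube, for instance, the problem is well posed exactly when $|\cos\gam|<1/\sqrt3$. For unequal angles two cases remain open: equality in \eqref{A1}, and failure of \eqref{A2} at a vertex where the numbers $\cos\gam_i$ take both signs. The proof uses the dimension three in several places.

The comparison proofs in \cite{DI,BISW,IK} rest on a test function $f(x-y)$, with a strict minimum on the diagonal, which in our situation would have to satisfy
\begin{equation}\label{sign}
(n_i\cdot\zeta)\,\bigl(n_i\cdot Df(\zeta)-\cos\gam_i\,|Df(\zeta)|\bigr)\ge0
\end{equation}
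for all faces through the corner. Following \cite{IK}, we obtain such a function along the edges by convex duality. It is the polar of $|p|-a\cdot p$, where $|a|<1$ and $a\cdot n_i=\cos\gam_i$; this expression is familiar in capillarity (see, e.g., \cite{DM}). At a vertex, however, \eqref{sign} may have no solution, even for three faces and a constant angle (Example \ref{notest}). This is the main difficulty.

We overcome it as follows. Suppose that a subsolution set and a supersolution set collide. We first arrange that they stay disjoint, up to the collision, under small independent time shifts and small dilations about a vertex. This freedom implies that their distance is at least proportional to the distance from the vertex. A blow-up then produces two stationary sets in the tangent cone which are separated in the same sense, and a theorem of Frankel type (cf.\ \cite{F}) shows that there is no such pair.

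Section 2 collects basic facts on moving sets. In Section 3 we construct the test function and exclude collisions away from the vertices. Section 4 contains the lemma which gives the lower bound for the distance near a vertex, and Section 5 the intersection theorem. Comparison and existence are proved in Section 6, and the necessity of the hypotheses in Section 7.

\section{Some preliminaries}

We write $\theta_i=\cos\gam_i$ and
\[
H_i^\pm(p)=n_i\cdot p\mp\theta_i|p|,\qquad H_i^0(p)=n_i\cdot p-|\theta_i||p|.
\]
Then $H_i^-(p)=-H_i^+(-p)$, and
\begin{equation}\label{super}
H_i^*(p+q)\ge H_i^*(p)+H_i^0(q)\qquad\text{for }*\in\{+,-,0\}.
\end{equation}
We set $\tr_0X=\max_{|\nu|=1}\tr_\nu X$, so that $\tr_pX$ is upper semicontinuous in $(p,X)$. For functions of space and time, $D$ refers to the space variables only.

An upper semicontinuous $u:\ol\gO\times[0,T)\to\R$ is a \emph{subsolution} of \eqref{P} if, whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $(x,t)$ with $t>0$, we have at that point
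\begin{equation}\label{alt}
\phi_t\le\tr_{D\phi}D^2\phi\qquad\text{or}\qquad H_i^*(D\phi)\le0\ \text{ for some }i\in I(x),
\end{equation}
with $*=+$. A function $v$ is a \emph{supersolution} if $-v$ has the same property with $*=-$. This is the usual definition \cite{CIL,DI}.

Conditions \eqref{A1} and \eqref{A2} are in force until the end of Section 6. Replacing every $\gam_i$ by $\pi-\gam_i$ preserves them and interchanges $H_i^+$ and $H_i^-$; we refer to this as the symmetry of the problem. Let $\beta_{ij}=\pi-\omega_{ij}$ be the angle between the normals at an edge, and let $\gam_i'=\min\{\gam_i,\pi-\gam_i\}$. By \eqref{A1}, \eqref{A2} and the triangle inequality on the unit sphere $S^2$,
\begin{equation}\label{CF}
|\gam_i-\gam_j|<\beta_{ij}<\gam_i'+\gam_j'.
\end{equation}
The letter $Q$ stands either for $\ol\gO$ or for the closed tangent cone $K$ of $\ol\gO$ at a vertex. The faces of $K$ are again denoted by $F_i$.

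\begin{lemma}\label{vectors}
Let $x\in Q$.
\begin{enumerate}
\item There is $\xi_x\in\cone\{n_i:i\in I(x)\}$ with $H_i^0(\xi_x)>0$ for all $i\in I(x)$.
\item If $x$ is not a vertex, there is $a_x\in\R^3$ with $|a_x|<1$ and $a_x\cdot n_i=\theta_i$ for all $i\in I(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an interior point take $\xi_x=a_x=0$. Otherwise choose a vertex $v$ with $I(x)\subset I(v)$, and let $\xi_x$ be the projection of the vector $\xi$ of \eqref{A2} onto the cone in (1). Then $|\xi_x|\le1$ and $n_i\cdot\xi_x\ge n_i\cdot\xi$ for $i\in I(x)$, which proves (1). If $I(x)=\{i\}$, take $a_x=\theta_in_i$. If $I(x)=\{i,j\}$, then by \eqref{CF} the circles $\{n_i\cdot\nu=\theta_i\}$ and $\{n_j\cdot\nu=\theta_j\}$ of $S^2$ meet in two distinct points, and we take their midpoint.
\end{proof}

\begin{lemma}\label{oblique}
For $f\in C^\infty(\R^3)$ and $\eta>0$ there is $\psi\in C^\infty(\R^3)$ such that $f-\eta\le\psi\le f$ on $\ol\gO$, $\psi=f$ at the vertices, and $H_i^0(D\psi)>0$ on $F_i$ for every $i$.
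\end{lemma}

\begin{proof}
Starting from $\psi=f$, we correct $\psi$ at the vertices, then along the open edges, and then along the open faces. Let $S$ be one of these strata, and let $x_S\in S$. The inequalities $H_i^0(D\psi(x))>0$, $i\in I(x)$, already hold on the strata of lower dimension, and hence near them. So they fail only on a compact subset $S'$ of $S$. We add to $\psi$ the function $L\chi(x)\,\xi_{x_S}\cdot(x-x_S)$, where $0\le\chi\le1$ is a cutoff function which equals $1$ on $S'$ and whose support meets no other stratum of dimension at most $\dim S$. The added function is nonpositive on $\ol\gO$. On $S$ it vanishes and has the gradient $L\chi\xi_{x_S}$. By \eqref{super}, the inequalities hold on $S$ once $L$ is large, independently of $\chi$. Finally, the added function is as small as we wish if $\chi$ is supported close to $S$.
\end{proof}

Taking $f=-\prod_v|x-v|^2$, we fix a smooth function $\psi$ such that
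\begin{equation}\label{psi}
\psi=0\text{ at the vertices},\quad \psi<0\text{ elsewhere on }\ol\gO,\quad H_i^0(D\psi)>0\text{ on }F_i.
\end{equation}

It is convenient to work with sets, in the spirit of Ilmanen \cite{Il}.

\begin{definition}
Let $\mathcal O\subset\R^3\times\R$ be open and let $*\in\{+,-,0\}$. A relatively closed set $A\subset(Q\times\R)\cap\mathcal O$ is a \emph{$*$-flow} in $\mathcal O$ if \eqref{alt} holds whenever $\phi\in C^2$ and $\phi|_A$ has a local minimum at $(x,t)$. We write $A_t=\{x:(x,t)\in A\}$. A set $Z\subset Q$ is \emph{$*$-stationary} in an open set $U\subset\R^3$ if $Z\times\R$ is a $*$-flow in $U\times\R$. A \emph{pair} $(A,B)$, of flows or of stationary sets, always consists of a set $A$ of type $+$ and a set $B$ of type $-$.
\end{definition}

Time translations preserve flows. If $Q=K$ has its vertex at the origin, so do the dilations $A_t\mapsto\gl A_{t/\gl^2}$. Limits of closed sets are understood in the sense of Kuratowski, so that every sequence has a convergent subsequence.

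\begin{lemma}\label{basic}
\begin{enumerate}
\item If $u$ is a subsolution and $v$ a supersolution, then $(\{u\ge c\},\{v\le c'\})$ is a pair of flows for $0<t<T$.
\item Limits of $*$-flows, and closures of unions of $*$-flows, are $*$-flows.
\item If $A$ is a $*$-flow, then \eqref{alt} also holds at $(x_0,t_0)\in A$ when this point is a local minimum point of $\phi$ on $A\cap\{t\le t_0\}$ only.
\item If $A$ is a $*$-flow for $t<0$, then the closure of $\bigcup_{t<0}A_t$ is $*$-stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimum can be made strict by adding $|x-x_0|^4+(t-t_0)^2$, and \eqref{alt} is stable under limits, because $I(x)\subset I(x_0)$ for $x$ near $x_0$. This gives (2).

If $G$ is smooth and $G'>0$, then $G(u)$ is a subsolution by homogeneity. The characteristic function of $\{u\ge c\}$ is an upper relaxed limit of such functions, and hence a subsolution. The same applies to $-v$, and (1) follows.

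For (3), apply the definition to $\phi+k(t-t_0)_+^3$, whose time derivative is at least $\phi_t$, and let $k\to\infty$.

For (4), let $\phi(x)$ have a strict minimum at $x_0$ on the intersection of the closure with a closed ball $V$ around $x_0$. Choose $(x_k,t_k)\in A$ with $t_k<0$ and $x_k\to x_0$, minimize $\phi(x)+(t_k-t)/k$ over $A\cap(V\times(-\infty,t_k])$, apply (3), and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{left}
If $A$ is a $*$-flow and $x_0\in A_{t_0}$, then $\dist(x_0,A_t)\to0$ as $t\uparrow t_0$.
\end{lemma}

\begin{proof}
Suppose that $A_{t_k}\cap U=\emptyset$ for a small open ball $U\ni x_0$ and times $t_k\uparrow t_0$. Choose $x_1\in A_{t_0}\cap U$ for which $I(x_1)$ has the fewest elements. Then $I(x)=I(x_1)$, and so $\xi_{x_1}\cdot(x-x_1)=0$, for all $x\in A_{t_0}$ in a small closed ball $V\subset U$ around $x_1$. Hence the minimum points of
\[
\phi=\xi_{x_1}\cdot(x-x_1)+|x-x_1|^2+5t
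\]
on $A\cap(V\times[t_k,t_0])$ converge to $(x_1,t_0)$, and none of them has $t=t_k$. For large $k$ we have there $\phi_t=5>4=\tr_{D\phi}D^2\phi$ and $H_i^*(D\phi)>0$ for $i\in I(x_1)$. This contradicts Lemma \ref{basic}(3).
\end{proof}

Let $(A,B)$ be a pair of flows, $x_0\in A_{s_0}$ and $y_0\in B_{t_0}$. We say that a function $\Phi(x,s,y,t)$ has a \emph{two-time minimum} at $(x_0,s_0,y_0,t_0)$ if it has there a local minimum on the set
\[
\{x\in A_s,\ y\in B_t,\ s\le s_0,\ t\le t_0\}.
\]
If $s_0=t_0$ and the constraint $s=t$ is added, we speak of a \emph{one-time minimum}.

\begin{lemma}\label{double}
Let $\Phi$ be $C^2$ near a two-time minimum, at which $D_x\Phi\ne0$, $D_y\Phi\ne0$ and
\begin{equation}\label{bc}
H_i^+(D_x\Phi)>0\ \text{ for }i\in I(x_0),\qquad H_i^-(D_y\Phi)>0\ \text{ for }i\in I(y_0).
\end{equation}
Let $e_1,e_2\perp D_x\Phi$ be orthogonal vectors of a common length $l_1>0$, and let $f_1,f_2\perp D_y\Phi$ be orthogonal vectors of a common length $l_2>0$. Then
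\[
l_1^2\Phi_s+l_2^2\Phi_t\le\sum_{k=1}^2D^2\Phi\,(e_k,f_k)\cdot(e_k,f_k).
\]
The same holds at a one-time minimum, provided that $l_1=l_2$.
\end{lemma}

\begin{proof}
Apply \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $A\cap\{s\le s_0\}$ and $B\cap\{t\le t_0\}$, and keep the spatial blocks of the resulting matrices. For each $\eta>0$ we get $X,Y$ with $\operatorname{diag}(X,Y)\le D^2\Phi+\eta I$. By Lemma \ref{basic}(3) and \eqref{bc}, they satisfy $\Phi_s\le\tr_{D_x\Phi}X$ and $\Phi_t\le\tr_{D_y\Phi}Y$. Multiplying by $l_1^2$ and $l_2^2$, adding, and letting $\eta\to0$, we obtain the first assertion.

For the second one, make the minimum strict, apply the first assertion to $\Phi+j(s-t)^2$, and let $j\to\infty$. The added term does not contribute to $\Phi_s+\Phi_t$.
\end{proof}

\section{Test function away from the vertices}

For $|a|<1$, the polar of the convex function $|p|-a\cdot p$ is
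\[
\rho_a(\zeta)=\max\{\zeta\cdot p:|p|-a\cdot p\le1\}.
\]
It is the gauge of the unit ball centered at $-a$. Thus, for $R>0$, the numbers $\rho_a(\zeta)-R$ and $|\zeta+Ra|-R$ have the same sign. This leads us to test functions of the form
\begin{equation}\label{Phi}
\Phi=|x-y+b(z,s,t)|-R(z,s,t),\qquad z=\frac{x+y}2,
\end{equation}
where $R>0$ and $b$ are of class $C^2$. At a given zero of $\Phi$ we introduce the unit vector $\nu=(x-y+b)/R$, the orthogonal projection $\Pi$ onto $\nu^\perp$, and the function $\Psi=R-b\cdot\nu$, in which $\nu$ is kept fixed. At that zero,
\begin{equation}\label{grad}
D_x\Phi=\nu-\tfrac12D\Psi,\qquad D_y\Phi=-\nu-\tfrac12D\Psi.
\end{equation}
If $b=Ra$ and $a\cdot n_i=\theta_i$, then $H_i^+(\nu)=-H_i^-(-\nu)=n_i\cdot(x-y)/R$. Since $Q$ is convex, we get for $x,y\in Q$
\begin{equation}\label{signs}
H_i^+(\nu)\ge0\ \text{ if }x\in F_i,\qquad H_i^-(-\nu)\ge0\ \text{ if }y\in F_i.
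\end{equation}
By \eqref{super}, condition \eqref{bc} therefore holds as soon as $a\cdot n_i=\theta_i$ and $H_i^0(-D\Psi)>0$ for all $i\in I(x)\cup I(y)$.

\begin{lemma}\label{second}
Let the function \eqref{Phi} have a one-time or a two-time minimum, with value zero, at which \eqref{bc} holds and $\sigma:=|DR|+|Db|$ is smaller than a suitable absolute constant. Then, with an absolute constant $C$,
\begin{equation}\label{main}
\tr_\nu D^2\Psi-\Psi_s-\Psi_t\le\frac{|M|^2}R+C\sigma\Bigl(\frac{\sigma^2}R+|D^2\Psi|+|\Psi_s|+|\Psi_t|\Bigr).
\end{equation}
Here $|M|$ is the Hilbert--Schmidt norm, $M=\Pi\,Db|_{\nu^\perp}$ at a one-time minimum, and $M$ is the trace-free symmetric part of $\Pi\,Db|_{\nu^\perp}$ at a two-time minimum.
\end{lemma}

\begin{proof}
Write $\Pi\,Db|_{\nu^\perp}=M+2J$. In the first case $J=0$. In the second, $J$ is the sum of a scalar and a skew map of the plane $\nu^\perp$. In both cases the maps $I\pm J$ are similarities of this plane. Let $O_\pm$ be the smallest rotation which takes $\nu$ to the direction of $\nu\mp\frac12D\Psi$. For unit vectors $\tau\perp\nu$ we have $O_\pm\tau=\tau+O(\sigma)$ and $\Pi O_\pm\tau=\tau+O(\sigma^2)$. Given an orthonormal basis $\tau_1,\tau_2$ of $\nu^\perp$, put
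\[
e_k=O_+(I-J)\tau_k,\qquad f_k=O_-(I+J)\tau_k,\qquad g_k=\tfrac12(e_k+f_k).
\]
By \eqref{grad}, these vectors $e_k,f_k$ are admissible in Lemma \ref{double}, with $l_1,l_2=1+O(\sigma)$. Differentiation of \eqref{Phi} gives
\[
D^2\Phi\,(e_k,f_k)\cdot(e_k,f_k)=R^{-1}|\Pi(e_k-f_k+Db\,g_k)|^2-D^2\Psi\,g_k\cdot g_k.
\]
Moreover, $g_k=\tau_k+O(\sigma)$, $\Pi(e_k-f_k+Db\,g_k)=M\tau_k+O(\sigma^2)$, $\Phi_s=-\Psi_s$ and $\Phi_t=-\Psi_t$. Now \eqref{main} follows from Lemma \ref{double}.
\end{proof}

\begin{proposition}\label{avoid}
Let $Q=\ol\gO$, let $V\subset\R^3$ be a closed ball, and let $(A,B)$ be a pair of flows in a neighborhood of $V\times[t_1,t_2]$. Suppose that $A\cap B\cap(V\times[t_1,t_2])$ contains no point $(x,t)$ for which $t=t_1$, or $x\in\pl V$, or $x$ is a vertex. Then this set is empty.
\end{proposition}

\begin{proof}
Otherwise there is a first time of contact in $V$, which we may take to be $0>t_1$. Let $V'\subset\Int V$ be a compact neighborhood of $Z=A_0\cap B_0\cap V$ containing no vertex. By Lemma \ref{vectors}(2) and a partition of unity, there is a smooth vector field $a$ with $\sup|a|<1$ such that $a\cdot n_i=\theta_i$ near $F_i\cap V'$ for each $i$. For constants $N,L>0$ to be chosen, let $W=e^{-N\psi(z)-Lt}$ and
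\[
\ep_k=\min\{\rho_{a(z)}(x-y)/W:\ x\in A_t\cap V',\ y\in B_t\cap V',\ t_1\le t\le-1/k\}.
\]
We have $\ep_k>0$, and $\ep_k\to0$ by Lemma \ref{left}. The minimum points can accumulate only at points with $t=0$ and $x=y\in Z$. For large $k$ they are thus one-time minima, with value zero, of \eqref{Phi} with $R=\ep_kW$ and $b=Ra$.

Here
\[
-D\Psi=R\,\bigl(N(1-a\cdot\nu)D\psi+(Da)^T\nu\bigr).
\]
By \eqref{psi} we can fix $N$, independently of $L$, so that \eqref{bc} holds for large $k$. Then $\sigma+|D^2\Psi|\le CR$ with $C$ independent of $L$, while $-\Psi_t=L(1-a\cdot\nu)R$. Dividing \eqref{main} by $R$ and letting $k\to\infty$, we get $L(1-\sup|a|)\le C'$, with $C'$ independent of $L$. This is false for large $L$.
\end{proof}

When the two flows are disjoint also at different times, the weight $W$ may be allowed to vanish, as in Ilmanen's localized avoidance principle (see \cite[Appendix C]{CCMS}). In the presence of the vector $a$ this is possible because of the identity
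\[
1-a\cdot\nu-\tfrac12|\Pi a|^2=\tfrac12(1-a\cdot\nu)^2+\tfrac12(1-|a|^2),
\]
which gives
\begin{equation}\label{theta}
\tfrac12|\Pi a|^2\le\vartheta\,(1-a\cdot\nu),\qquad \vartheta:=1-\tfrac14(1-|a|^2)<1.
\end{equation}

\begin{proposition}\label{contact}
Let $(A^k,B^k)$ be pairs of flows in $U\times(t_1,t_2)$, and let $T_k\in(t_1,t_2)$ be such that $A^k_s\cap B^k_t=\emptyset$ for all $s,t\le T_k$. Let $\mathcal Z$ be the set of $(z,s,t)\in U\times(t_1,t_2)^2$ such that, along a subsequence, $(z,s)$ is a limit of points of $A^k$ and $(z,t)$ is a limit of points of $B^k$, all with times at most $T_k$. Suppose that $\phi(z,s,t)\in C^2$ has a local minimum on $\mathcal Z$ at a point $X_0=(z_0,s_0,t_0)$, where $z_0$ is not a vertex. Then, at $X_0$,
\[
\phi_s+\phi_t\le\tr_{D\phi}D^2\phi\qquad\text{or}\qquad H_i^0(D\phi)\le0\ \text{ for some }i\in I(z_0).
\]
\end{proposition}

\begin{proof}
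Suppose that both alternatives fail, and make the minimum strict. At $X_0$ we have $\phi_s+\phi_t>\tr_\nu D^2\phi$ for every unit vector $\nu$ with $\Pi D\phi=0$. By compactness there are $N_0,c>0$ and a small closed ball $V\subset\R^5$ around $X_0$ such that
\begin{equation}\label{pos}
N_0|\Pi D\phi|^2+\phi_s+\phi_t-\tr_\nu D^2\phi\ge c\qquad\text{on }V,\text{ for all }\nu\in S^2.
\end{equation}
We take $V$ so small that $I(z)\subset I(z_0)$ and $H_i^0(D\phi)>0$, $i\in I(z_0)$, on $V$. Put $w=\phi(X_0)+\eta-\phi$, with $\eta>0$ so small that $w<0$ on the compact set $\mathcal Z\cap\pl V$. Let $a=a_{z_0}$, and fix $N\ge2$ with $N-1-\vartheta N\ge N_0\max_Vw$.

Let $\ep_k$ be the minimum of $\rho_a(x-y)/w_+^N$ over all $x\in A_s^k$, $y\in B_t^k$ with $s,t\le T_k$, $(z,s,t)\in V$ and $|x-y|\le r$, where $r>0$ is small and fixed. Along the subsequence associated with $X_0$ we have $0<\ep_k\to0$. The minimum points accumulate only on $\mathcal Z\cap\{w\ge0\}$, hence in the interior of $V$. For large $k$ they are two-time minima, with value zero, of \eqref{Phi} with $R=\ep_kw^N$ and $b=Ra$. Since $-D\Psi$ is a positive multiple of $D\phi$, condition \eqref{bc} holds.

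Now $Db=a\otimes DR$, and therefore $|M|^2=\frac12|\Pi a|^2|\Pi DR|^2$. The last term of \eqref{main} is $O(\ep_k^2w^{2N-3})$. We divide \eqref{main} by $\ep_kN(1-a\cdot\nu)w^{N-1}$ and use \eqref{theta}, to get
\[
(N-1-\vartheta N)\frac{|\Pi D\phi|^2}{w}+\phi_s+\phi_t-\tr_\nu D^2\phi\le O(\ep_k).
\]
This contradicts \eqref{pos}.
\end{proof}

\begin{corollary}\label{onlyvertex}
Let $(A,B)$ be a pair of flows in $\ol\gO$ on an open time interval containing $[-\gd,0]$. If $A_s\cap B_t=\emptyset$ for all $s,t\in(-\gd,0)$, then $A_0\cap B_0$ consists of vertices.
\end{corollary}

\begin{proof}
We apply Proposition \ref{contact} with $(A^k,B^k)=(A,B)$, $t_1=-\gd$ and $T_k=-1/k$. By Lemma \ref{left},
\[
\mathcal Z=\{(z,s,t):-\gd<s,t\le0,\ z\in A_s\cap B_t\},
\]
and $st=0$ on $\mathcal Z$. Suppose that $\psi(z_1)<0$ for some $z_1\in A_0\cap B_0$. Fix $L$ with $2L>\tr_\nu D^2\psi$ on $\ol\gO$ for all $\nu$, and minimize
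\[
\phi=\psi(z)+L(s+t)+\Lambda(s-t)^2
\]
over $\mathcal Z\cap\{s,t\ge-\gd/2\}$. As $\Lambda\to\infty$, the minimum points satisfy $s,t\to0$ and $\limsup\psi(z)\le\psi(z_1)$, so that eventually $z$ is not a vertex. By \eqref{psi} and the choice of $L$, both alternatives of Proposition \ref{contact} fail there.
\end{proof}

\section{A gap lemma at a vertex}

We first show that the method of Section 3 does not extend to the vertices.

\begin{example}\label{notest}
Let $\gam_i=\gam$ for all $i$, let $0<\alpha<\gam<\pi/2$, and put $n_2=(0,0,1)$ and $n_{1},n_3=(\pm\sin\alpha,0,\cos\alpha)$. Then
\[
H_1^+(p)+H_3^+(p)-2\cos\alpha\,H_2^+(p)=-2\cos\gam\,(1-\cos\alpha)|p|.
\]
Hence no unit vector $p$ satisfies $H_1^+(p)\ge0$, $H_3^+(p)\ge0$ and $H_2^+(p)\le0$. By compactness this remains true after $n_2$ is tilted slightly, so that the three normals become independent. They then define a trihedral cone which satisfies \eqref{A1}, and \eqref{A2} with $\xi=(0,0,1)$. Any $f\in C^1(\R^3)$ satisfying \eqref{sign} for $i=1,2,3$ has zero gradient in the open cone $\{n_1\cdot\zeta>0,\ n_3\cdot\zeta>0,\ n_2\cdot\zeta<0\}$. So it cannot have a strict minimum at the origin.
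\end{example}

In this section and the next, $Q=K$ is the tangent cone at a vertex placed at the origin, $\xi$ is the vector of \eqref{A2}, and
\[
h(z)=2|z|-\xi\cdot z.
\]
Note that $|z|\le h(z)\le3|z|$, and that $\tr_\nu D^2h(z)\ge2/|z|$ for all $\nu$. We consider inequalities of the form
\begin{equation}\label{gapineq}
|x-\gl y|\ge\eta\,w(\gl,s-\gl^2t)_+^{20}\;h\Bigl(\frac{x+\gl y}2\Bigr),\qquad x\in A_s,\ y\in B_t.
\end{equation}
The following lemma says that the best constant $\eta$, if it is positive and attained, cannot be small.

\begin{lemma}\label{gap}
For any $r\in(0,1/4)$ and $C_0>0$ there is $\eta_0>0$ with the following property. Let $(A,B)$ be a pair of flows, and let $x_0\in A_0$ and $y_0\in B_0$ satisfy $x_0\ne y_0$ and $|x_0+y_0|=2$. Let $w$ have $C^2$ norm at most $C_0$ in the $r$-neighborhood of $(1,0)$. Suppose that the flows are defined, and \eqref{gapineq} holds, for
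\[
|x-x_0|,\ |y-y_0|,\ |\gl-1|\le r,\qquad s,t\in[-r,0],
\]
with equality at $x=x_0$, $y=y_0$, $s=t=0$, $\gl=1$. Then $\eta\ge\eta_0$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of such configurations with $\eta\to0$. The symbols $O$ and $o$ refer to this sequence, and we pass to subsequences freely. Put $\chi=\eta w_+^{20}$ and $\ep=\chi(1,0)$. Then $0<\ep\to0$ and $w(1,0)\ge\ep^{1/20}$. Hence, in the $\ep^{1/5}$-neighborhood of $(1,0)$,
\begin{equation}\label{chi}
\chi=(1+o(1))\ep,\qquad |\nabla\chi|+|\nabla^2\chi|=O(\ep^{9/10}).
\end{equation}

{\sc Step 1: one of the two points lies on a face.}
The function $\Phi=|x-y|-\ep h(z)$ has a one-time minimum with value zero. If \eqref{bc} held, Lemma \ref{second} with $b=0$ would give $2\ep\le O(\ep^2)$. So \eqref{bc} fails. Dividing \eqref{gapineq} by $\gl$ gives an inequality of the same form with the roles of $A$ and $B$ interchanged, and with $w(\gl,\tau)$ replaced by $w(1/\gl,-\tau/\gl^2)$. By symmetry we may thus assume that, for a fixed $i$,
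\begin{equation}\label{fails}
x_0\in F_i,\qquad H_i^+(D_x\Phi)\le0.
\end{equation}

Let $\nu=(x_0-y_0)/|x_0-y_0|$. Differentiating \eqref{gapineq} in $\gl$ at the point of equality, we get $\nu\cdot y_0=O(\ep^{9/10})$. Choose an orthonormal basis with $e_3=x_0/|x_0|$ and
\[
y_0-x_0=\ell e_1+\zeta e_3,\qquad \ep/2\le\ell\le3\ep,\qquad \zeta=O(\ep^{19/10}).
\]
We use the corresponding coordinates, and write $y'=y_1e_1+y_2e_2$. By \eqref{grad},
\[
D_x\Phi=-e_1+\tfrac\ep2\xi+O(\ep^{9/10})e_3+o(\ep).
\]
Since $n_i\perp e_3$, it follows from \eqref{super} that
\begin{equation}\label{gain}
H_i^*\bigl(\pm e_1+\tfrac\ep2\xi+O(\ep^{3/4})e_3+o(\ep)\bigr)\ge H_i^*(\pm e_1)+\tfrac\ep2H_i^0(\xi)+o(\ep)>H_i^*(\pm e_1).
\end{equation}
Thus \eqref{fails} gives $H_i^-(e_1)=-H_i^+(-e_1)>0$. Also $n_i\cdot e_1\le0$, because $y_0\in K$. For a suitable choice of the sign of $e_2$ we therefore have
\begin{equation}\label{ni}
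n_i=-\cos\alpha\,e_1-\sin\alpha\,e_2,\qquad\gam_i<\alpha\le\pi/2.
\end{equation}

{\sc Step 2: $B$ avoids a thin tube.}
Consider points $(y,t)$ with $t\le0$ and $|y-y_0|+|t|=O(\ep^{1/4})$. In \eqref{gapineq} take $x=x_0$, $s=0$ and $\gl=(y_0\cdot e_3)/y_3$, so that $\gl y-x_0=\gl y'+\zeta e_3$. We obtain
\begin{equation}\label{tube}
|y'|\ge E(y,t):=\frac1\gl\sqrt{\chi(\gl,-\gl^2t)^2\,h\Bigl(\frac{x_0+\gl y}2\Bigr)^2-\zeta^2}\qquad\text{for }y\in B_t,
\end{equation}
and $E(y_0,0)=\ell$. Let $D'$ denote the gradient in $y'$. By \eqref{chi}, and since $\gl$ does not depend on $y'$,
\begin{equation}\label{E}
\begin{gathered}
E=(1+o(1))\ell,\qquad D'E=-\tfrac\ep2\xi'+o(\ep),\\
|DE|+|D^2E|+|E_t|=O(\ep^{9/10}).
\end{gathered}
\end{equation}

{\sc Step 3: a barrier between the tube and the wall.}
Put
\begin{gather*}
g(y)=y_1+\ep^2y_2-\ep^{1/4}y_2^2,\qquad q(y,t)=\ep^{1/2}\bigl((y_3-y_0\cdot e_3)^2-t\bigr),\\
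\mathcal R=\{(y,t):y\in K,\ t\le0,\ y_2\le\ep^2y_1,\ y_1\le2\ell,\ q\le2\ell\}.
\end{gather*}
By \eqref{ni}, on $\mathcal R$ we have $y_1\ge0$ and $y_2\ge-y_1\cot\gam_i$. So $\mathcal R$ is compact, Step 2 applies on it, and $g=(1+o(1))y_1$ there. By \eqref{tube}, $y_1>0$ on $B\cap\mathcal R$.

Let $(y,t)$ be a minimum point of $\phi=g-E+q$ on $B\cap\mathcal R$. Since $\phi(y_0,0)=0$, we have $\phi(y,t)\le0$. This excludes $y_1=2\ell$ and $q=2\ell$. It also excludes $y_2=\ep^2y_1$, since in that case
\[
g=y_1\bigl(1+\ep^4-\ep^{17/4}y_1\bigr)>y_1\sqrt{1+\ep^4}=|y'|\ge E.
\]
Hence $(y,t)$ is a local minimum point of $\phi$ on $B\cap\{t\le0\}$. By \eqref{E}, at this point
\begin{gather*}
D\phi=e_1+\tfrac\ep2\xi+O(\ep^{3/4})e_3+o(\ep),\\
\phi_t=O(\ep^{1/2}),\qquad \tr_{D\phi}D^2\phi=-(2+o(1))\ep^{1/4}.
\end{gather*}
The first alternative of \eqref{alt} fails, so $y\in F_j$ and $H_j^-(D\phi)\le0$ for some $j$, which we may take to be fixed. By \eqref{gain} and $H_i^-(e_1)>0$, we have $j\ne i$.

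{\sc Step 4: the second face.}
Since $n_j\cdot y=0$ and $n_j\cdot e_3\le0$, we have $n_j\cdot y'\ge0$. Now we pass to the limit, keeping the notation for the limits of the basis and of $\alpha$. Both $F_i$ and $F_j$ contain $e_3$, so they share an edge, and
\[
n_j=-\cos\alpha'e_1-\sin\alpha'e_2\quad\text{for some }\alpha'\in[0,2\pi),\qquad H_j^-(e_1)\le0.
\]
By the definition of $\mathcal R$, the vectors $y'/|y'|$ tend to $\cos\kappa\,e_1-\sin\kappa\,e_2$ with $0\le\kappa\le\pi/2-\alpha$. The inequality $n_j\cdot y'\ge0$ becomes $\cos(\alpha'+\kappa)\le0$, which implies $\alpha\le\alpha'\le3\pi/2$. The difference $\alpha'-\alpha$ equals $\beta_{ij}$ or $2\pi-\beta_{ij}$. The latter is impossible, because $\beta_{ij}<\alpha+\pi/2$ by \eqref{CF}. Using \eqref{CF} again, together with $\gam_i\le\alpha\le\pi/2$, we find
\[
\gam_j<\alpha+\beta_{ij}=\alpha'<\pi+\gam_j'\le2\pi-\gam_j.
\]
Hence $H_j^-(e_1)=\cos\gam_j-\cos\alpha'>0$, a contradiction.
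\end{proof}

\section{Stationary sets in a cone}

In this section stationary sets are subsets of $K\setminus\{0\}$, stationary in $\R^3\setminus\{0\}$. We write $\hat x=x/|x|$ and $P=K\cap S^2$. The set $P$ is a convex spherical polygon contained in an open hemisphere.

\begin{proposition}\label{frankel}
Every pair $(A,B)$ of nonempty stationary sets satisfies
\[
\inf\Bigl\{\frac{|x-y|}{|x|+|y|}:x\in A,\ y\in B\Bigr\}=0.
\]
\end{proposition}

We treat the case of cones first. The use of the Gauss--Bonnet formula together with conditions like \eqref{CF} is in the spirit of \cite{Li}.

\begin{lemma}\label{cones}
If $(A,B)$ is a pair of nonempty stationary cones, then $A\cap B\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that the compact sets $\hat A=A\cap S^2$ and $\hat B=B\cap S^2$ are disjoint. We shall use the following fact, and its analogue for $\hat A$ and $H_i^+$.

\smallskip
\noindent(T) \emph{If $\omega\in\hat B$, $p\perp\omega$, and $p\cdot x>0$ for all $x\in\hat B\setminus\{\omega\}$ near $\omega$, then $H_i^-(p)\le0$ for some $i\in I(\omega)$. In particular $\omega\in\pl P$.}
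\smallskip

To prove it, let $\eta>0$ and let $\mu$ be the maximum of $(\eta-p\cdot x)/(\omega\cdot x)$ over the part of $\hat B$ in a small closed cap around $\omega$. As $\eta\to0$, we have $\mu\to0$ and the maximum points tend to $\omega$. At these points $\phi=p\cdot x+\mu\,\omega\cdot x-\eta|x|$ has a local minimum on $B$, and $\tr_{D\phi}D^2\phi<0$. Thus the second alternative of \eqref{alt} holds, and (T) follows in the limit.

Let $Y=\hat A\cup\hat B$. By considering a shortest arc from $\hat A$ to $\hat B$, we find a component $G$ of $(\Int P)\setminus Y$ whose boundary meets both sets. We claim that $G$ is convex. Use a central projection onto a plane, and let $[p_1,p_2]$ and $[p_2,p_3]$ be noncollinear segments in $G$. Extend them slightly within $G$, to $[p_1',p_2]$ and $[p_2,p_3']$. Let $l$ be an affine function with $l(p_1')=l(p_3')=0<l(p_2)$. If $Y$ met the triangle $p_1p_2p_3$, then for small $\eta>0$ the maximum of $l(x)+\eta|x|^2$ over the part of $Y$ in the triangle $p_1'p_2p_3'$ would be attained at an interior point. There $Y$ would have a strict local supporting line, contrary to (T). Hence $[p_1,p_3]\subset G$, and by shortening polygonal paths we see that $G$ is convex.

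The Jordan curve $\pl G$ contains two disjoint open arcs $\Gamma_1,\Gamma_2$ which miss $Y$, each with one endpoint in $\hat A$ and one in $\hat B$. They lie in $\pl P$. Their four endpoints are distinct. Indeed, a common endpoint $\omega$ would be an isolated point of $Y$, and (T) would fail for $p=\xi-(\xi\cdot\omega)\omega$.

Let $\omega\in\hat B$ be an endpoint of $\Gamma_1$, and let $\Gamma_1\subset F_i$ near $\omega$. We claim that the interior angle of $G$ at $\omega$ is at most $\gam_i$. If not, choose $\alpha>\gam_i$ smaller than this angle. In the tangent plane at $\omega$, measure directions from $\Gamma_1$ towards $P$, and let $p$ be the unit vector of direction $\alpha+\pi/2$. Near $\omega$, the sector of directions $[0,\alpha]$ is contained in $G\cup\Gamma_1\cup\{\omega\}$, so (T) applies to $p$. However, $H_i^-(p)=\cos\gam_i-\cos\alpha>0$. If $\omega$ lies on a second face $F_j$, then $\gam_j<\alpha+\beta_{ij}<\pi$ by \eqref{CF} and $\alpha<\omega_{ij}$, so that also
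\[
H_j^-(p)=\cos\gam_j-\cos(\alpha+\beta_{ij})>0.
\]
This contradiction proves the claim.

By symmetry, if $\Gamma_1\subset F_k$ near its endpoint in $\hat A$, the interior angle there is at most $\pi-\gam_k$. So the exterior angles of $G$ at the two endpoints add up to at least $\pi-\gam_i+\gam_k$. By \eqref{CF}, the exterior angles at the corners of $P$ inside $\Gamma_1$ add up to at least $|\gam_i-\gam_k|$. Thus the closure of $\Gamma_1$ carries exterior angles of total at least $\pi$, and so does that of $\Gamma_2$. This is impossible, since by the Gauss--Bonnet formula the total curvature of the convex curve $\pl G$ is $2\pi-\operatorname{area}(G)<2\pi$.
\end{proof}

The reduction to cones uses two known results.

\smallskip
\noindent\emph{Rad\'o's theorem} (\cite{R}; see also \cite{M}). If $\Delta\subset S^2$ is a closed cap contained in an open hemisphere, then every $g\in C(\pl\Delta)$ has an extension $g\in C(\Delta)$ such that $\{e^{g(\omega)}\omega:\omega\in\Int\Delta\}$ is a smooth minimal surface.

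\smallskip
\noindent\emph{White's strong barrier principle} (\cite[Theorem 7.3]{W}). Let $Z$ be a relatively closed subset of an open set $U\subset\R^3$. Suppose that, whenever $f\in C^2$ and $f|_Z$ has a local maximum, the two lowest eigenvalues of $D^2f$ have there a nonpositive sum. If $Z$ lies in a closed region of $U$ bounded by a smooth connected minimal surface $\Sigma$, and $Z$ meets $\Sigma$, then $Z\supset\Sigma$.
\smallskip

Note that stationary sets satisfy the eigenvalue condition in $\Int K$.

\begin{lemma}\label{leaf}
There is no nonempty $0$-stationary set $Z$ with the following property: for some $\ell>0$ and every $\kappa\in(0,\ell)$ there is $r>0$ such that
\begin{equation}\label{sep}
\bigl|\log|x|-\log|y|\bigr|\notin[\kappa,\ell]\qquad\text{whenever }x,y\in Z,\ |\hat x-\hat y|<r.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be such a set. It has no nonempty compact relatively open subset, since $\xi\cdot x-\eta|x|^2$, with small $\eta>0$, would violate \eqref{alt} at its minimum point on that subset.

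Suppose first that $Z\subset\pl K$. If $Z$ lies in the edges, then by \eqref{sep} its points are isolated, which we have just excluded. So $Z$ meets the relative interior of a face $F_i$. Since $Z$ contains no radial segment, there is $c\in F_i\setminus Z$ which has a nearest point $x_1\in Z$ in the relative interior of $F_i$. The function $\phi=n_i\cdot x-\eta/|x-c|$ has a local minimum on $Z$ at $x_1$. For small $\eta>0$ we have there $H_i^0(D\phi)>0$ and
\[
\tr_{D\phi}D^2\phi=-\eta|x_1-c|^{-3}+O(\eta^2)<0,
\]
a contradiction. Hence $Z$ meets $\Int K$.

Fix a small $r$ corresponding to $\kappa=\ell/4$. For $x\in Z$ put $P_x=\{\omega\in P:|\omega-\hat x|<r\}$ and
\[
Z_x=\bigl\{y\in Z:\hat y\in P_x,\ \bigl|\log|y|-\log|x|\bigr|<\ell/2\bigr\}.
\]
This set is relatively open in $Z$. By \eqref{sep} it is a radial graph $\{e^{f(\omega)}\omega:\omega\in S_x\}$, where $S_x$ is relatively closed in $P_x$ and $f$ is continuous.

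We claim that $S_x\cap\Int P$ is open. Let $\Delta\subset P_x\cap\Int P$ be a closed cap centered at a point of $S_x$. By the extension theorem of Tietze and Rad\'o's theorem, there is $g\in C(\Delta)$, with minimal radial graph, such that $g=f$ on $S_x\cap\pl\Delta$. Then $f-g$ attains its maximum or its minimum over $S_x\cap\Delta$ at a point of $\Int\Delta$. Thus, in the open cone over $\Int\Delta$, the set $Z_x$ touches a dilate of the graph of $g$ from one side. By the strong barrier principle it contains this dilate, and so $\Int\Delta\subset S_x$. This proves the claim.

The set $P_x\cap\Int P$ is connected and dense in $P_x$. Therefore $S_x=P_x$ for every $x$ in the closure $Z'$ of $Z\cap\Int K$ in $Z$, and then $Z_x\subset Z'$. It follows that $x\mapsto\hat x$ is a covering map from $Z'$ onto $P$. As $P$ is compact and simply connected, each component of $Z'$ is compact and relatively open in $Z$. This has been excluded above.
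\end{proof}

\begin{proof}[Proof of Proposition \ref{frankel}]
For $\gl>0$ let
\[
d(\gl)=\inf\Bigl\{\frac{|x-\gl y|}{|x|+\gl|y|}:x\in A,\ y\in B\Bigr\}.
\]
This function is continuous. Suppose that $d(1)>0$.

We first show that $d$ has no zero. Otherwise, by symmetry, we may assume that $d>0$ on $[1,\gl_*)$ and $d(\gl_*)=0$ for some $\gl_*>1$. Choose $x_k\in A$ and $y_k\in B$ with $|x_k-\gl_*y_k|/|x_k|\to0$, and let $\gl_k\uparrow\gl_*$. The stationary sets $A/|x_k|$ and $\gl_kB/|x_k|$ are disjoint. Along a subsequence they converge, and the intersection $Z$ of their limits in $K\setminus\{0\}$ is nonempty. By Proposition \ref{contact}, $Z$ is $0$-stationary. For $x,y\in Z$ and $\mu>0$ we have
\[
|x-\mu y|\ge d(\mu\gl_*)\,(|x|+\mu|y|).
\]
With $\mu=|x|/|y|$ this reads $|\hat x-\hat y|\ge2d(\mu\gl_*)$. Hence \eqref{sep} holds with $\ell=\log\gl_*$, contrary to Lemma \ref{leaf}.

Next we show that $\inf d>0$. Let $\mu>0$ and $w(\gl)=1-4(\gl-1)^2$. Let $\eta$ be the largest constant for which \eqref{gapineq} holds for all $x\in A$, $y\in\mu B$ and $\gl>0$. Since $K$ contains no line, $h((x+\gl y)/2)$ is comparable to $|x|+\gl|y|$. As $d$ is positive on $[\mu/2,3\mu/2]$, we get $0<\eta\le Cd(\mu)$, with $C$ independent of $\mu$. Take a minimizing sequence $(x_k,y_k,\gl_k)$ for $\eta$, dilate both sets so that $|x_k+\gl_ky_k|=2$, and pass to the limit. We obtain a stationary pair $(A',B')$ which satisfies \eqref{gapineq}, with equality at some $(x,y,\gl_0)$ such that $x\ne\gl_0y$. Lemma \ref{gap}, applied to $(A',\gl_0B')$ and the weight $w(\gl_0\,\cdot)$, gives $\eta\ge\eta_0$, with $\eta_0$ independent of $\mu$. Thus $\inf d>0$.

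Consequently $|\hat x-\hat y|\ge2\inf d>0$ for all $x\in A$ and $y\in B$. The closures of $\bigcup_{\gl>0}\gl A$ and $\bigcup_{\gl>0}\gl B$ in $K\setminus\{0\}$ are then disjoint cones, and they are stationary by Lemma \ref{basic}(2). This contradicts Lemma \ref{cones}.
\end{proof}

\section{Comparison principle}

We can now state the main result.

\begin{theorem}\label{comp}
Let $\gO\subset\R^3$ be a polyhedron, and assume \eqref{A1} and \eqref{A2}. Let $u$ be a subsolution and $v$ a supersolution of \eqref{P}. If $u(\cdot,0)\le v(\cdot,0)$ on $\ol\gO$, then $u\le v$ on $\ol\gO\times[0,T)$.
\end{theorem}

\begin{corollary}\label{exist}
Under \eqref{A1} and \eqref{A2}, for every $u_0\in C(\ol\gO)$ problem \eqref{P} has a unique solution $u\in C(\ol\gO\times[0,T))$ with $u(\cdot,0)=u_0$.
\end{corollary}

\begin{proof}
Uniqueness follows from Theorem \ref{comp}. For existence, we first check that classical boundary inequalities imply the viscosity ones, also at edges and vertices. Let $\varphi\in C^1$ satisfy $H_i^\pm(D\varphi(x))\le0$ for all $i\in I(x)\neq\emptyset$, and let $\varphi-\phi$ have a local maximum on $\ol\gO$ at $x$. Then $n:=D\varphi-D\phi=\sum_{i\in I(x)}\mu_in_i$ with $\mu_i\ge0$. By \eqref{A2},
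\[
\sum\mu_iH_i^0(n)=|n|^2-|n|\sum\mu_i|\theta_i|\ge|n|^2-|n|\,n\cdot\xi\ge0.
\]
So $H_i^0(n)\ge0$ for some $i\in I(x)$, and \eqref{super} gives $H_i^\pm(D\phi)\le0$.

Given $\eta>0$, Lemma \ref{oblique} provides smooth functions $\psi_\pm$ with $|\psi_\pm\mp u_0|\le\eta$ on $\ol\gO$ and $H_i^0(D\psi_\pm)>0$ on $F_i$. For large $C_\eta$, the function $\psi_++\eta+C_\eta t$ is a supersolution and $-\psi_--\eta-C_\eta t$ is a subsolution. Let $u$ be the supremum of all subsolutions whose initial values do not exceed $u_0$. By Theorem \ref{comp}, $u$ lies between these barriers for every $\eta$. Hence its semicontinuous envelopes satisfy $u^*=u_*=u_0$ at $t=0$. In view of the preceding paragraph, Perron's method \cite[Section 4]{CIL} applies, and shows that $u^*$ is a subsolution and $u_*$ a supersolution. Theorem \ref{comp} gives $u^*\le u_*$, so $u$ is a continuous solution.
\end{proof}

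\begin{proof}[Proof of Theorem \ref{comp}]
Suppose that $u>v$ at some point with time $T_1$, and choose $c>c'$ between the two values. By Lemma \ref{basic}(1), $A=\{u\ge c\}$ and $B=\{v\le c'\}$ form a pair of flows. The set
\[
\mathcal T=\{(s,t)\in[0,T)^2:A_s\cap B_t\ne\emptyset\}
\]
is relatively closed. It contains $(T_1,T_1)$ but not $(0,0)$.

{\sc Step 1: independent times.}
Choose $\sigma>0$ with $\mathcal T\cap[0,\sigma]^2=\emptyset$ and $T_1+\sigma<T$. Let $(s_0,t_0)$ minimize $s+t$ over $\mathcal T\cap\{|s-t|\le\sigma\}$. Then $s_0,t_0\in(0,T)$, and by symmetry we may assume that $s_0\le t_0$.

A vertex which is not in $A_{s_0}$ is not in $A_s$ for $s$ near $s_0$. A vertex which is in $A_{s_0}$ is not in $B_t$ for $t$ slightly smaller than $t_0$, by minimality. So, for a small $\gd_1>0$, the set $A_s\cap B_t$ contains no vertex when $|s-s_0|\le2\gd_1$ and $t_0-\gd_1\le t<t_0$. By minimality again, $(s_0-\gd_1,t_0-\gd_1)\notin\mathcal T$. Hence there is $\gd\in(0,\gd_1)$ such that $(s_0-\gd_1+\kappa,t_0-\gd_1)\notin\mathcal T$ for $|\kappa|\le\gd$. Proposition \ref{avoid}, with a large ball $V$, now shows that
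\[
A_{s_0+\kappa+\tau}\cap B_{t_0+\tau}=\emptyset\qquad\text{for }|\kappa|\le\gd,\ -\gd_1\le\tau<0.
\]
We translate the two flows in time, separately, so that $s_0=t_0=0$. Then
\begin{equation}\label{indep}
A_0\cap B_0\ne\emptyset,\qquad A_s\cap B_t=\emptyset\quad\text{for all }s,t\in[-\gd,0).
\end{equation}
By Corollary \ref{onlyvertex}, $A_0\cap B_0$ consists of vertices. We place one of them at the origin, and fix $r_0\in(0,1/2)$ such that $\ol\gO$ coincides with its tangent cone $K$ in $\{|x|<4r_0\}$.

{\sc Step 2: independent dilations.}
The set $A_0\cap B_0$ misses the sphere $|x|=r_0$. So, after decreasing $\gd\le1/2$,
\begin{equation}\label{lateral}
A_s\cap\gl B_t\cap\{|x|=r_0\}=\emptyset\qquad\text{for }s,t\in[-\gd,0],\ |\gl-1|\le\gd.
\end{equation}
Let $s,t<0$ and $\gl-1$ be sufficiently small in absolute value. Consider the flows $\tau\mapsto A_{s+\tau}$ and $\tau\mapsto\gl B_{t+\tau/\gl^2}$ in $\{|x|<2r_0\}$, for $-\gd/2\le\tau\le0$. They are disjoint at $\tau=-\gd/2$, because $A_{-\gd/2}\cap B_{-\gd/2}=\emptyset$. They do not meet on $|x|=r_0$, by \eqref{lateral}, nor at the origin, by \eqref{indep}. By Proposition \ref{avoid} they do not meet in $\{|x|\le r_0\}$. After decreasing $\gd$ once more, we thus have, in addition to \eqref{lateral},
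\begin{equation}\label{dilate}
A_s\cap\gl B_t\cap\{|x|\le r_0\}=\emptyset\qquad\text{for }s,t\in[-\gd,0),\ |\gl-1|\le\gd.
\end{equation}

{\sc Step 3: a lower bound for the distance.}
Let
\[
w(\gl,\tau)=1-100\,\gd^{-2}\bigl((\gl-1)^2+\tau^2\bigr),
\]
and let $\eta_k$ be the largest constant such that \eqref{gapineq} holds for $|x|\le r_0$, $s,t\in[-\gd,-1/k]$ and all $\gl>0$. For large $k$ it is finite by Lemma \ref{left}. By \eqref{dilate} and compactness it is positive, and equality is attained at some $(x_k,s_k,y_k,t_k,\gl_k)$ with $x_k\ne\gl_ky_k$.

Suppose that the nonincreasing sequence $\eta_k$ tends to zero. Along a subsequence these points converge to some $(x,s,y,t,\gl)$ with $x=\gl y$ and $|\gl-1|,|s-\gl^2t|\le\gd/10$. By \eqref{lateral}, $|x|<r_0$. By \eqref{dilate}, $st=0$, and hence $s,t\ge-\gd/2$. Put $r_k=|x_k+\gl_ky_k|/2$ and
\begin{gather*}
A^k_s=r_k^{-1}A_{s_k+r_k^2s},\qquad B^k_t=\gl_kr_k^{-1}B_{t_k+r_k^2t/\gl_k^2},\\
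w_k(\gl,\tau)=w\bigl(\gl_k\gl,\ s_k-\gl_k^2\gl^2t_k+r_k^2\tau\bigr).
\end{gather*}
For large $k$, these data and the constant $\eta_k$ satisfy the hypotheses of Lemma \ref{gap} at the points $x_k/r_k$ and $\gl_ky_k/r_k$, with $r$ and $C_0$ independent of $k$. This contradicts $\eta_k\to0$.

Hence $\inf_k\eta_k>0$. Taking $\gl=1$ in \eqref{gapineq}, we find $c_0>0$ such that
\begin{equation}\label{lower}
|x-y|\ge c_0(|x|+|y|)
\end{equation}
for all $x\in A_s$ and $y\in B_t$ with $|x|\le r_0$ and $s,t\in(-\gd/20,0)$.

{\sc Step 4: blow-up.}
Along a subsequence, the flows $t\mapsto kA_{t/k^2}$ and $t\mapsto kB_{t/k^2}$ converge to a pair of flows $(A^\infty,B^\infty)$ in $K\times\R$. Both contain the point $(0,0)$. Let $\bar A$ and $\bar B$ be the closures of $\bigcup_{t<0}A_t^\infty$ and $\bigcup_{t<0}B_t^\infty$. By Lemma \ref{basic}(4) they are stationary in all of $K$, and by Lemma \ref{left} they contain the origin. Neither of them reduces to the origin, as the test function $\xi\cdot x-|x|^2$ shows. Thus $\bar A\setminus\{0\}$ and $\bar B\setminus\{0\}$ form a pair of nonempty stationary sets. They satisfy \eqref{lower}, which contradicts Proposition \ref{frankel}.
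\end{proof}

\section{Necessity of the assumptions}

We now drop \eqref{A1} and \eqref{A2}. We say that \eqref{P} is \emph{well posed} if the conclusions of Theorem \ref{comp} and Corollary \ref{exist} both hold.

\begin{theorem}\label{nec}
Let $\gO\subset\R^3$ be any polyhedron.
\begin{enumerate}
\item If $\omega_{ij}+|\gam_i-\gam_j|>\pi$ along some edge, then there is a smooth initial function for which \eqref{P} has no continuous solution.
\item If \eqref{A2} fails at a vertex $v$, and the numbers $\theta_i$, $i\in I(v)$, are all nonnegative or all nonpositive, then \eqref{P} is not well posed.
\end{enumerate}
\end{theorem}

A polyhedron is convex exactly when all its dihedral angles are smaller than $\pi$. Theorem \ref{nec} and the results of Section 6 therefore give a complete answer for a constant angle.

\begin{corollary}\label{iff}
Let $\gO\subset\R^3$ be a polyhedron, and let $\gam_i=\gam\in(0,\pi)$ for all $i$. Then \eqref{P} is well posed if and only if $\gO$ is convex and, at each vertex $v$, the normals $n_i$, $i\in I(v)$, lie in an open spherical cap of radius $\min\{\gam,\pi-\gam\}$.
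\end{corollary}

\begin{proof}[Proof of Theorem \ref{nec}]
(1) We may assume that $\gam_i\le\gam_j$, and that the origin is an interior point of the edge. Choose $\alpha\in(\gam_i,\pi)$, $\alpha'\in(\pi-\gam_j,\pi)$ and $\eta>0$ such that $\alpha+\alpha'+4\eta<\omega_{ij}$ and $\alpha+2\eta,\alpha'+2\eta<\pi$.

We place on $F_i$ a small solid of revolution $E=\{n_i\cdot x\le0,\ f\ge0\}$, where $f$ is smooth and $Df\ne0$ on $\Sigma=\{n_i\cdot x\le0,\ f=0\}$. Its base is a disc in $F_i$ tangent to the edge at the origin. Its profile curve leaves the rim of the base at the interior angle $\alpha$, bends sharply away from $E$ along a very short arc, and then turns back and ends perpendicularly on the axis. We can arrange that $E$ lies in the wedge of opening $\alpha+\eta$ along the edge which is adjacent to $F_i$, and that $\tr_{Df}D^2f>0$ on the rim. On the rim we also have
\[
H_i^+(Df)=(\cos\alpha-\cos\gam_i)|Df|<0.
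\]

Choose a smooth, compactly supported function $W$ with $W<\tr_{Df}D^2f$ on $\Sigma$ and $W>0$ on the rim. For a small $t_0\in(0,T)$ put
\[
\phi=f+(t-t_0)W,\qquad E_t=\{n_i\cdot x\le0,\ \phi(\cdot,t)\ge0\}.
\]
For $0\le t<t_0$ the set $E_t$ lies in the wedge of opening $\alpha+2\eta$, and it meets $\pl\gO$ only in the relative interior of $F_i$. Moreover, $\dist(0,E_t)\to0$ as $t\uparrow t_0$. At the points of $E_t$ where $\phi=0$ we have
\begin{equation}\label{strict}
\phi_t<\tr_{D\phi}D^2\phi,\qquad\text{and}\qquad H_i^+(D\phi)<0\ \text{ if }x\in F_i.
\end{equation}
In the same way we construct sets $E_t'$ on $F_j$, with $\alpha'$ and $H_j^-$ in place of $\alpha$ and $H_i^+$. Since $E_0\cap E_0'=\emptyset$, there is a smooth $u_0$ which equals $1$ on $E_0$ and $-1$ on $E_0'$.

Suppose that $u$ is a continuous solution with this initial value. The proof of Lemma \ref{basic} does not use \eqref{A1} or \eqref{A2}, and neither does that of Lemma \ref{left} at points off the edges. So $B=\{u\le1/2\}$ is a $-$-flow. Suppose that $B_t$ first meets $E_t$ at a time $t_1<t_0$. By Lemma \ref{left}, $\phi=0$ at every point of contact. Then $-\phi$ has there a local minimum on $B\cap\{t\le t_1\}$, and \eqref{strict} contradicts Lemma \ref{basic}(3). Hence $u>1/2$ on $E_t$ for all $t<t_0$. Likewise $u<-1/2$ on $E_t'$. Thus $u$ is discontinuous at $(0,t_0)$, a contradiction.

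(2) By symmetry we may assume that $\theta_i\ge0$ for $i\in I(v)$. The failure of \eqref{A2} then means that every $p\in\R^3$ satisfies $H_i^+(p)\le0$ for some $i\in I(v)$. So the subsolution condition is void at $v$. If $u$ is any continuous solution, then $u+t\mathbf 1_{\{v\}}$ is a subsolution with the same initial value, and comparison fails.
\end{proof}

Part (2) concerns comparison for semicontinuous functions, and it does not assert that continuous solutions fail to exist or to be unique. In many cases, however, existence does fail, in analogy with the unbounded capillary rise found in \cite{CF1}.

\begin{example}
Let $\gO$ be convex, with a vertex at the origin. Suppose that some $p$ in the interior of $\cone\{n_i:i\in I(0)\}$ satisfies $H_i^+(p)<0$ for all $i\in I(0)$. This is the case for a cube with $\cos\gam>1/\sqrt3$. Then \eqref{P} has no supersolution at all. Indeed, for $t_0\in(0,T)$ the function $\phi=p\cdot x+|x|^2-(t-t_0)^2$ has a strict local maximum on $\ol\gO\times\R$ at $(0,t_0)$. If $v$ were a supersolution, then $v-k\phi$ would have local minimum points converging to $(0,t_0)$ as $k\to\infty$. Near that point $\phi_t<4=\tr_{D\phi}D^2\phi$ and $H_i^+(D\phi)<0$ for all $i\in I(0)$, which contradicts the definition of a supersolution.
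\end{example}

\end{document}
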